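\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{color,url}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\E}{\mathbb{E}}
\newcommand{\labels}{\mathcal{B}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}

\title[An almost polynomial Hirsch bound]{An almost polynomial Hirsch bound\\ for complexes with missing triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
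\keywords{Diameter \and Normal complex \and Missing face \and Polynomial Hirsch conjecture}
\subjclass[2020]{Primary 52B05; Secondary 05E45, 90C60}

\begin{document}

\begin{abstract}
Adiprasito and Benedetti proved the Hirsch bound for normal simplicial complexes whose missing faces are all edges. Labb\'e, Manneville and Santos asked for a bound when missing faces of bounded dimension are allowed. We treat the first case, that of missing edges and triangles, and show that such a normal $(d-1)$-complex on $n$ vertices has diameter at most $(n-d)^{O((\log^* n)^2)}$, where $\log^*$ is the iterated logarithm. The Kalai--Kleitman bound has an exponent of order $\log d$ instead. Our bound becomes polynomial if no edge lies in more than $n^{1/(\log^* n)^2}$ missing triangles. The argument also applies to pointed polyhedra, simple or not, in which facets that meet three by three have a common point. Combinatorial segments can be exponentially long in this class, and the proof does not use them.
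\end{abstract}

\maketitle

\section{Introduction}

A basic problem about polyhedra, and about the simplex method, is the following:
\begin{quote}
\emph{Which polyhedra have a graph whose diameter is bounded by a polynomial in the number of facets?}
\end{quote}
The polynomial Hirsch Conjecture predicts that all of them do. Hirsch's own bound, $n-d$ for a $d$-polytope with $n$ facets, was refuted by Santos~\cite{Santos}, and OpenAI has recently reported polytopes of superpolynomial diameter (see the account in~\cite{ChenWiebe}; we do not use this result). Upper bounds valid for all polytopes are of two types:
\begin{equation}\label{eq:classical}
2^{d-2}(n-d)\qquad\text{and}\qquad (n-d+1)^{1+\log_2 d}.
\end{equation}
The first type goes back to Larman~\cite{Larman} and Barnette~\cite{Barnette}, and the second to Kalai and Kleitman~\cite{KalaiKleitman}. See~\cite{Todd,LiuGeYe} for refinements of the latter.

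The proofs of these bounds use very little geometry~\cite{EHRR}. Two facets of a pure simplicial complex are \defn{adjacent} if they differ in one vertex, and the \defn{diameter} of the complex is that of the resulting \defn{dual graph}. The complex is \defn{normal} if, for each face, the facets containing it induce a connected subgraph. Boundaries of simplicial polytopes are normal. In the form~\eqref{eq:classical}, due to Benedetti and Menara~\cite{BenedettiMenara}, both bounds hold for every normal $(d-1)$-complex on $n$ vertices with $d\ge 2$.

Much more is true under a condition on the \defn{missing faces}, that is, on the minimal nonfaces. A complex is \defn{flag} if all of them are edges.

\begin{theorem}[Adiprasito--Benedetti~\cite{AdiprasitoBenedetti}]
A flag normal $(d-1)$-complex on $n$ vertices has diameter at most $n-d$.
\end{theorem}

Labb\'e, Manneville and Santos~\cite{LMS} studied the paths used in the proof, called combinatorial segments. They presented Novik's extension of the theorem to banner complexes, and asked whether a bound linear in $n$ holds as soon as the dimension of the missing faces is bounded. Benedetti and Menara~\cite{BenedettiMenara} gave three further extensions, each governed by a parameter that measures the distance from flagness. Neither these parameters nor the banner number stay bounded when missing triangles are allowed. To our knowledge, no bound better than the general ones has been published even for this first case.

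We call a complex \defn{$3$-Helly} if its missing faces are edges and triangles. Equivalently, its Stanley--Reisner ideal is generated in degrees at most three. Let $\log^* n$ be the number of times the natural logarithm must be applied to $n$ to reach a value at most $1$. In the statements below, $c$ is an absolute constant.

\begin{theorem}[See Section~\ref{sec:almost}]\label{thm:main}
A $3$-Helly normal $(d-1)$-complex on $n\ge2$ vertices has diameter at most
\[
(n-d)^{c\,(\log^* n)^2}.
\]
\end{theorem}

The exponent grows more slowly than any fixed iterate of the logarithm. The only obstacle to a constant exponent comes from edges that lie in very many missing triangles.

\begin{theorem}[See Section~\ref{sec:codegree}]\label{thm:codegree}
Let $D\ge2$. If moreover every edge lies in at most $D$ missing triangles, then the diameter is at most
\[
(n-d)^{c}\,D^{c\,(\log^* D)^2}.
\]
In particular it is polynomial in $n$ when $D\le n^{1/(\log^* n)^2}$.
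\end{theorem}

Purity plays no essential role in the proofs. We can therefore treat degenerate and unbounded polyhedra directly, without a perturbation that could create larger missing faces.

\begin{theorem}[See Section~\ref{sec:almost}]\label{thm:polyhedra}
Let $P$ be a pointed polyhedron with $n\ge2$ facets. Suppose that a family of facets has a common point whenever each of its subfamilies with at most three members has one. Then the graph of $P$ has diameter at most $n^{c\,(\log^* n)^2}$.
\end{theorem}

These results fall short of the question of~\cite{LMS} in two ways. We do not prove a polynomial bound for all $3$-Helly complexes, let alone a linear one. And we reach larger missing faces only under a coloring condition (Corollary~\ref{cor:colors}).

In Section~\ref{sec:layered} we set up the problem. As in~\cite{EHRR}, we sort the facets into layers, so that each face is present during an interval of layers. To bound the number of layers, it suffices to find a long interval throughout which some face is present and cannot be enlarged. The Kalai--Kleitman argument builds this face one vertex at a time. We instead put weights on the vertices, and measure progress by a \emph{mass} that accounts both for the number of vertices and for the size of the faces.

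In Section~\ref{sec:reduction} we show that the mass can be reduced by a constant factor while keeping a constant fraction of the interval. We choose large faces in twenty separate places and prune them, by a fixed point argument, until any two of them lie in a common face. Most of them must then be present for a long time. This step needs that almost no edge forms missing triangles with a large part of the mass.

In Section~\ref{sec:bounds} we get rid of those edges. An edge $ab$ disappears from the link as soon as our face contains a vertex that forms a missing triangle with it, so a face with a small number of random vertices removes them all. Finding such a face is the original problem on a much smaller scale. The resulting recursion has depth $O(\log^* n)$. The use of a random sample that meets all large sets is borrowed from $\varepsilon$-nets~\cite{HausslerWelzl}, and its combination with reweighting is in the spirit of Clarkson's algorithms~\cite{Clarkson}.

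Finally, in Section~\ref{sec:segments} we observe that the polytopes of~\cite{LMS} with exponentially long combinatorial segments are $3$-Helly. So these paths cannot yield Theorem~\ref{thm:main}.

\section{Layered complexes and tossing strategies}\label{sec:layered}

\subsection{Preliminaries on simplicial complexes}

All complexes are finite and contain the empty face. The \defn{link} of a face $\sigma$ of $K$ is
\[
\lk(\sigma):=\{\tau:\ \tau\cap\sigma=\emptyset,\ \sigma\cup\tau\in K\}.
\]
Each missing face of $\lk(\sigma)$ has the form $N\ssm\sigma$ for a missing face $N$ of $K$. Hence links in a $3$-Helly complex are $3$-Helly, and their missing triangles are missing triangles of $K$. Links in a normal complex are normal.

For vertices $a$ and $b$, let $T(a,b)$ be the set of vertices $z$ such that $\{a,b,z\}$ is a missing triangle of $K$. Given a face $\sigma$ and $\tau\in\lk(\sigma)$, the set of vertices \defn{blocked} by $\tau$ is
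\[
\Bl(\tau):=\{z \text{ a vertex of }\lk(\sigma):\ \sigma\cup\tau\cup\{z\}\notin K\}.
\]
The face $\sigma$ will be clear from the context. Note that $\Bl(\tau)$ increases with $\tau$.

\begin{lemma}\label{lem:helly}
Let $K$ be $3$-Helly, $\sigma\in K$ and $\tau,\tau'\in\lk(\sigma)$.
\begin{enumerate}[(i)]
\item If $z\in\Bl(\tau)$, then $z\in\Bl(\{a\})$ for some $a\in\tau$, or $z\in T(a,b)$ for some $a,b\in\tau$. In particular, $z$ is blocked by a subset of $\tau$ with at most two elements.
\item If $\tau\cap\Bl(\tau')=\emptyset$ and $\tau'\cap\Bl(\tau)=\emptyset$, then $\tau\cup\tau'\in\lk(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A missing face $N\subseteq\sigma\cup\tau\cup\{z\}$ contains $z$ and meets $\tau$. Either it meets $\tau$ in a single vertex $a$, or it equals $\{a,b,z\}$ with $a,b\in\tau$.

(ii) A missing face $N\subseteq\sigma\cup\tau\cup\tau'$ meets both $\tau\ssm\tau'$ and $\tau'\ssm\tau$. Since $|N|\le3$, it meets one of them, say $\tau\ssm\tau'$, in a single vertex $z$. Then $z\in\tau\cap\Bl(\tau')$.
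\end{proof}

Part (ii) fails for two opposite edges in the boundary of a tetrahedron. This is the reason for our restriction to missing edges and triangles.

\subsection{Layered complexes and windows}

The next definition is a variant of the connected layer families of~\cite{EHRR}. We write $|J|$ for the length of a real interval $J$.

\begin{definition}
A \defn{layered complex} is a complex $K$ with a nonempty compact interval $I(\sigma)\subset\mathbb{R}$ for each face, such that $I(\tau)\subseteq I(\sigma)$ whenever $\sigma\subseteq\tau$. It is \defn{thin} if, whenever $|I(\sigma)|>1$, the interval $I(\sigma)$ is covered by the intervals $I(\sigma\cup\{z\})$, where $z$ ranges over the vertices of $\lk(\sigma)$.
\end{definition}

\begin{example}\label{ex:normal}
Let $K$ be normal, fix a facet $F_0$, and let $\delta(F)$ be the distance from $F_0$ to $F$ in the dual graph. Put
\[
I(\sigma):=\bigcup_{F\supseteq\sigma}\,[\delta(F),\delta(F)+1],
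\]
where $F$ ranges over facets. By normality this is an interval. If $|I(\sigma)|>1$ then $\sigma$ is not a facet, so every facet containing $\sigma$ has a further vertex. Thus $K$ is thin, and $|I(\emptyset)|$ exceeds every $\delta(F)$.
\end{example}

\begin{example}\label{ex:polyhedron}
Let $P$ be a pointed polyhedron, and let $K$ consist of the sets of facets that have a common point. Let $\delta$ be the distance from a fixed vertex in the graph of $P$. Let $I(\sigma)$ be the union of the intervals $[\delta(p),\delta(p)+1]$ over the vertices $p$ of $P$ that lie on all facets in $\sigma$. Every nonempty face of $P$ has a nonempty connected graph, so this is a nonempty interval. If $|I(\sigma)|>1$ then the face defined by $\sigma$ is not a point, so each of its vertices lies on a further facet. Again $K$ is thin.
\end{example}

\begin{definition}
A \defn{window} is a pair $(\sigma,J)$, where $\sigma\in K$ and $J\subseteq I(\sigma)$ is a compact interval of positive length. A set $\tau$ is \defn{active} in the window if $\tau\in\lk(\sigma)$ and $I(\sigma\cup\tau)$ meets $J$. A window $(\sigma',J')$ with $\sigma\subseteq\sigma'$ and $J'\subseteq J$ is a \defn{subwindow}, and its \defn{cost} is $|J|/|J'|$.
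\end{definition}

Subsets of active sets are active. If $\tau$ is active in a subwindow $(\sigma',J')$, then $\tau\cup(\sigma'\ssm\sigma)$ is active in $(\sigma,J)$. In a thin complex, a window with no active vertex has $|J|\le1$. Our goal is therefore to find a subwindow of small cost with no active vertex.

\subsection{Coins, strategies and weights}

The recursion will require that the vertices added to $\sigma$ be genuinely random. We ensure this by a rule: once we decide to try a vertex, a coin determines whether we get it, and we may not refuse.

\begin{definition}
A \defn{position} is a window together with a finite set $X$ of independent \defn{coins}. Each coin $x$ sits on an active vertex $v(x)$ and shows heads with probability $q_x\in(0,1]$. Several coins may sit on the same vertex. For $Y\subseteq X$ we put $q(Y):=\sum_{x\in Y}q_x$ and $v(Y):=\{v(x):x\in Y\}$.

A \defn{strategy} tosses coins one after another, each at most once, until it decides to stop. Its decisions may depend on the earlier results and on private randomness. If $H$ is the set of coins that have shown heads so far, it may toss $x$ only if $v(x)\notin v(H)$ and $v(H)\cup\{v(x)\}$ is active. Its \defn{outcome} is the final set $H$.

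A \defn{move} runs a strategy, possibly one that tosses nothing. It then either gives up or passes to a subwindow $(\sigma',J')$ with $v(H)\subseteq\sigma'$. The coins of the new position are those that were not tossed and that sit on vertices active in $(\sigma',J')$. A \defn{play} is an adaptively chosen finite sequence of moves.
\end{definition}

Note that a move may add to $\sigma$ vertices other than those of $v(H)$. We will use three immediate properties of strategies.
\begin{enumerate}[(S1)]
\item The outcome contains a given set $Y$ of coins with probability at most $\prod_{x\in Y}q_x$.
\item Given a strategy with outcome $H$ and a set $B$ of coins, we may replace each toss of a coin of $B$ by a private simulation. This gives a strategy that tosses no coin of $B$ and has outcome $H\ssm B$. The set $B$ may itself be drawn privately beforehand.
\item A strategy for the position reached by a move is also a strategy for the original position. So is the procedure that runs the strategy of the move and then, unless the move gives up, a strategy for the position reached.
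\end{enumerate}

\begin{definition}
Fix $\gamma\in(0,1]$. Given \defn{weights} $w\colon X\to(0,\infty)$, the \defn{value} of a strategy is $\E\,w(H)$, where $w(H):=\sum_{x\in H}w_x$. The weights are \defn{admissible} if every strategy has value at most $1$. The \defn{mass} of a coin is
\[
\mu_x:=q_x\,w_x^{-\gamma},
\]
and the mass of the weights is $m:=\mu(X)$. For a set $U$ of vertices, $\mu(U)$ is the total mass of the coins sitting on $U$.
\end{definition}

Convex combinations of admissible weights are admissible. By (S3), admissible weights remain admissible after a move, and their mass does not increase.

\begin{lemma}\label{lem:ends}
If $q(X)\le r$, then the constant weights $1/r$ are admissible and have mass at most $r^{1+\gamma}$. If there are admissible weights of mass at most $1$, then $q(X)\le3$.
\end{lemma}

\begin{proof}
The first claim follows from (S1). For the second, the coins with $w_x\le2$ have total probability at most $2^\gamma m\le2$. The others have total probability less than $1$. Otherwise, tossing them until the first head would have value more than $2(1-\exp(-1))>1$.
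\end{proof}

\section{The mass can be reduced at constant cost}\label{sec:reduction}

This section is devoted to the following statement. From now on, $\lambda:=10^{-6}$.

\begin{proposition}\label{prop:reduction}
Consider a position $(\sigma,J,X)$ in a $3$-Helly layered complex, with admissible weights $w$ of mass $m>0$. Suppose that there are a set $R$ of vertices and a set $E$ of unordered pairs of coins such that
\[
\mu(R)\le\frac m{25},\qquad\sum_{\{x,y\}\in E}q_xq_y\le\frac1{100},
\]
and such that
\begin{equation}\label{eq:light}
\mu\big(T(v(x),v(y))\ssm R\big)\le\lambda m
\end{equation}
whenever $\{x,y\}\notin E$ and $\{v(x),v(y)\}$ is an active edge. Then there is a move that, with probability at least $1/6$, leads at cost $39$ to a position having admissible weights of mass at most $(1-\lambda\gamma)m$.
\end{proposition}

\subsection{Three easy cases}

Cut $J$ into $39$ closed intervals of equal length. Call the odd ones the \defn{slots} $J_1,\dots,J_{20}$, from left to right, and the even ones the \defn{gaps}. In each of the following cases a move that tosses nothing proves the proposition.

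\smallskip
\emph{Case 1: for some $i$, the coins on vertices that are not active in $(\sigma,J_i)$ have mass at least $\lambda m$.} Pass to $(\sigma,J_i)$ and keep the weights.

\smallskip
Assume that this does not happen. Let $B_0$ be the set of coins whose vertex fails to be active in at least one of the windows $(\sigma,J_i)$. Then $\mu(B_0)\le20\lambda m$. For $x\notin B_0$, the interval $I(\sigma\cup\{v(x)\})$ meets $J_1$ and $J_2$, so it contains the first gap.

\smallskip
\emph{Case 2: some $x\notin B_0$ has $\mu(\Bl(\{v(x)\}))\ge\lambda m$.} Add $v(x)$ to $\sigma$, pass to the first gap and keep the weights.

\smallskip
Let $\labels$ be the family of sets $B$ with $B_0\subseteq B\subseteq X$ and $\mu(B)\le m/20$.

\smallskip
\emph{Case 3: for some $i$ and some $B\in\labels$, every strategy for the window $(\sigma,J_i)$ that tosses no coin of $B$ has value at most $1/2$.} Pass to $(\sigma,J_i)$. Multiply the weights by $1/4$ on $B$ and by $3/2$ elsewhere. By (S2), every strategy now has value at most $\frac14\cdot1+\frac32\cdot\frac12=1$. Since $(2/3)^\gamma\le1-\gamma/3$ and $4^\gamma\le1+3\gamma$, the new mass is at most
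\[
\Big(1-\frac\gamma3\Big)\big(m-\mu(B)\big)+(1+3\gamma)\mu(B)=m-\frac\gamma3m+\frac{10\gamma}3\mu(B)\le\Big(1-\frac\gamma6\Big)m.
\]

In the rest of the section we assume that none of the three cases occurs.

\subsection{Faces that block little}

For a set $S$ of coins with $v(S)\in\lk(\sigma)$, put
\[
\kappa(S):=\mu\big(\Bl(v(S))\ssm R\big).
\]
The next lemma provides, in every slot, a face that blocks little mass but is still useful. Either it blocks a definite amount, or it has large weight.

\begin{lemma}\label{lem:options}
For each slot $J_i$ and each $B\in\labels$ there is a random set $S=S(i,B)\subseteq X\ssm B$ such that $v(S)$ is always active in $(\sigma,J_i)$, $\kappa(S)\le6\lambda m$ always holds, and one of the following is true:
\begin{enumerate}[(a)]
\item $S$ is not random, and $\kappa(S)>3\lambda m$.
\item There is a strategy for $(\sigma,J_i)$, of value more than $1/2$ and tossing no coin of $B$, whose outcome $H$ equals $S$ with probability at least $99/100$.
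\end{enumerate}
\end{lemma}

\begin{proof}
Since Case 3 does not occur, some strategy for $(\sigma,J_i)$ tosses no coin of $B$ and has value more than $1/2$. Call an outcome \emph{clean} if it contains no pair from $E$. By (S1), the outcome $H$ is clean with probability at least $99/100$. If all clean outcomes have $\kappa(H)\le6\lambda m$, then (b) holds with $S:=H$ for clean $H$ and $S:=\emptyset$ otherwise.

Suppose instead that some clean outcome has $\kappa(H)>6\lambda m$. Let $H'\subseteq H$ be minimal with $\kappa(H')>6\lambda m$. A subset of $H$ with at most three elements has at most three singletons and three pairs. By Lemma~\ref{lem:helly}(i), inequality~\eqref{eq:light} and the failure of Case 2, it has $\kappa\le6\lambda m$. Hence $|H'|\ge4$.

Each vertex blocked by $v(H')$ is blocked by at most two of its elements. So it remains blocked with probability at least $1/2$ when a uniformly random coin is removed from $H'$. Therefore some $S=H'\ssm\{x\}$ has $\kappa(S)>3\lambda m$. By minimality $\kappa(S)\le6\lambda m$, and (a) holds.
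\end{proof}

\subsection{Making twenty faces compatible}

We use Kakutani's theorem~\cite{Kakutani}: if $\Gamma$ assigns to each point of a simplex a nonempty convex subset of that simplex, and $\Gamma$ has a closed graph, then $\rho\in\Gamma(\rho)$ for some $\rho$.

\begin{lemma}\label{lem:long}
There are a slot $J_i$, a set $B\in\labels$ and a random set $Q\subseteq X$, independent of $S=S(i,B)$, such that:
\begin{enumerate}[(i)]
\item $\Pr[x\in Q]\le1/20$ for every $x\notin B$;
\item with probability at least $9/10$, the interval $I(\sigma\cup v(S\ssm Q))$ contains a gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a probability distribution on $\labels$. Independently for $i=1,\dots,20$, draw $B_i$ from $\rho$, and then draw $S_i$ according to the law of $S(i,B_i)$. For a coin $x$, the quantity
\[
\pi_x(\rho):=\sum_{i=1}^{20}\Pr\big[v(x)\in\Bl(v(S_i))\big]
\]
is linear in $\rho$. Define
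\[
B(\rho):=B_0\cup\{x:v(x)\in R\}\cup\{x:\pi_x(\rho)>1/20\}.
\]
Since $\kappa(S_i)\le6\lambda m$, the sum of $\mu_x\pi_x(\rho)$ over the coins with $v(x)\notin R$ is at most $120\lambda m$. Hence
\[
\mu(B(\rho))\le20\lambda m+\frac m{25}+2400\lambda m\le\frac m{20},
\]
that is, $B(\rho)\in\labels$.

Let $\Gamma(\rho)$ be the set of distributions supported on $\{B\in\labels:B\supseteq B(\rho)\}$. It is convex and nonempty. For fixed $B$, the condition $B\supseteq B(\rho)$ is closed in $\rho$, so $\Gamma$ has a closed graph. Choose $\rho\in\Gamma(\rho)$. Then $\pi_x(\rho)\le1/20$ whenever $x$ lies outside a set in the support of $\rho$.

Now let
\[
Q_i:=\{x:\ v(x)\in\Bl(v(S_j))\text{ for some }j\ne i\},\qquad\tau_i:=v(S_i\ssm Q_i),\qquad I_i:=I(\sigma\cup\tau_i).
\]
The set $Q_i$ is independent of $(B_i,S_i)$, and $\Pr[x\in Q_i]\le\pi_x(\rho)$. By Lemma~\ref{lem:helly}(ii), every $\sigma\cup\tau_i\cup\tau_j$ is a face. Its interval lies in $I_i\cap I_j$, so the intervals $I_i$ meet pairwise.

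Each $I_i$ meets $J_i$. If it contains no gap, then it meets no other slot. Two such intervals $I_i$ and $I_j$ with $j\ge i+2$ would be disjoint, since the first lies strictly to the left of $J_{i+1}$ and the second strictly to the right of $J_{j-1}$. So at most two of the twenty intervals contain no gap.

It follows that, for some $i$, the interval $I_i$ contains a gap with probability at least $9/10$. The same holds conditionally on $B_i=B$ for some $B$ in the support of $\rho$. Take $Q:=Q_i$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:reduction}]
Take $i$, $B$, $S$ and $Q$ from Lemma~\ref{lem:long}. We distinguish the two alternatives of Lemma~\ref{lem:options}.

\smallskip
(a) By Lemma~\ref{lem:helly}(i), a vertex blocked by $v(S)$ fails to be blocked by $v(S\ssm Q)$ with probability at most $2/20$. By Markov's inequality, $\kappa(S\ssm Q)\ge\kappa(S)/2$ with probability at least $4/5$. So for some value of $Q$ we have $\kappa(S\ssm Q)>\lambda m$, while $I(\sigma\cup v(S\ssm Q))$ contains a gap. Without tossing anything, add $v(S\ssm Q)$ to $\sigma$, pass to this gap and keep the weights. The mass drops by at least $\lambda m$.

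\smallskip
(b) Draw $Q$ privately and run the strategy, simulating the coins of $Q$ as in (S2). The outcome is $H':=H\ssm Q$, and
\[
\E\,w(H')\ge\frac{19}{20}\cdot\frac12=0.475.
\]
Let $A$ be the event that $I(\sigma\cup v(H'))$ contains a gap. Then $\Pr[A]\ge0.9-0.01=0.89$. If $A$ occurs, add $v(H')$ to $\sigma$ and pass to such a gap. Otherwise give up.

On $A$, let $Z$ be the largest value of a strategy for the position reached. By (S3), we may continue with an optimal strategy and obtain a strategy for the original position. Admissibility gives
\[
\E\,w(H')+\E[\mathbf 1_AZ]\le1.
\]
Thus $\Pr[A\text{ and }Z>3/4]\le\frac43\cdot0.525=0.7$. So, with probability at least $0.19>1/6$, the event $A$ occurs and $Z\le3/4$. In that case the weights $\frac43w$ are admissible in the new position, and their mass is at most $(3/4)^\gamma m\le(1-\gamma/4)m$.
\end{proof}

\section{Upper bounds for the diameter}\label{sec:bounds}

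We now iterate Proposition~\ref{prop:reduction}. Its hypothesis will be supplied by a recursive call with far fewer coins. All layered complexes in Sections~\ref{sec:hitting}--\ref{sec:codegree} are $3$-Helly.

\subsection{Faces that meet most large sets}\label{sec:hitting}

\begin{definition}
A real number $r\ge3$ is \defn{clearable with exponent $\alpha$} if the following holds. From every position with $q(X)\le r$, some play reaches a position with $q(X)\le3$, at total cost at most $r^\alpha$, with probability at least $\exp(-\ln^2r)$.
\end{definition}

\begin{lemma}\label{lem:base}
Every $r\ge3$ is clearable with exponent $8r$.
\end{lemma}

\begin{proof}
While $q(X)>3$, make the following move of cost $3$. Cut $J$ into thirds. If the coins whose vertices are inactive in the first third have total probability at least $1$, pass to that third. Failing this, do the same with the last third.

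Otherwise, the coins whose vertices are active in both of these thirds have total probability more than $1$. Toss them one by one, until a head appears or the tossed coins have total probability at least $1/2$. Then add $v(H)$, which has at most one element, to $\sigma$ and pass to the middle third. This is a window. By the union bound, the tossed coins have total probability less than $1/2$ with probability at most $1/2$.

In all cases $q(X)$ decreases by at least $1/4$ in expectation. So the expected number of moves is at most $4r$. With probability at least $1/2\ge\exp(-\ln^2r)$ there are at most $8r$ of them, and the cost is at most $3^{8r}\le r^{8r}$.
\end{proof}

\begin{lemma}\label{lem:hitting}
Let $s$ be clearable with exponent $\alpha$, and let $\ell>3$. Consider a window $(\sigma,J)$, a measure $\mu$ of total mass $m>0$ on its active vertices, and finitely many vertex sets $U_j$ with coefficients $c_j\ge0$. Call $j$ \emph{bad} for a subwindow $(\sigma',J')$ if $U_j\cap\sigma'=\emptyset$ and the vertices of $U_j$ active in $(\sigma',J')$ have measure at least $\ell m/s$. Then some subwindow of cost at most $s^\alpha$ satisfies
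\[
\sum_{j\text{ bad}}c_j\le\exp(\ln^2s+3-\ell)\sum_jc_j.
\]
\end{lemma}

\begin{proof}
On each active vertex $z$, place coins of total probability $s\mu(z)/m$. Run a play that witnesses that $s$ is clearable. Suppose that it succeeds and that $j$ is bad for its final window. The original coins on the vertices of $U_j$ that are still active have total probability at least $\ell$, and at most $3$ of this is left untossed. So the coins tossed on $U_j$ have total probability at least $\ell-3$. All of them showed tails, because $U_j\cap\sigma'=\emptyset$.

This event has probability at most $\exp(3-\ell)$. Indeed, let $t$ be the total probability of the coins tossed so far on $U_j$. Consider the quantity that equals $\exp(t)$ as long as they have all shown tails, and $0$ afterwards. It starts at $1$ and is a supermartingale, since $(1-q_x)\exp(q_x)\le1$.

Conditionally on success, the expectation of $\sum_{j\text{ bad}}c_j$ is therefore at most the stated bound.
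\end{proof}

\subsection{An almost polynomial bound}\label{sec:almost}

Put
\[
f(r):=6\lambda^{-2}\cdot\ln r\cdot\exp\big((\ln\ln r)^2\big).
\]

\begin{proposition}\label{prop:recursion}
Let $r$ be larger than a suitable absolute constant, and let $1/\ln\ln r\le\gamma\le1$. If $f(r)$ is clearable with exponent $\alpha$, then $r$ is clearable with exponent
\[
(1+\gamma)\Big(1+\frac3{\ln\ln r}\Big)\alpha+\frac{44}{\lambda\gamma}.
\]
\end{proposition}

\begin{proof}
Write
\[
u:=\ln r,\qquad g:=\exp(\ln^2u),\qquad s:=f(r)=6\lambda^{-2}ug,\qquad\ell:=3u.
\]
For $r$ large we have
\begin{equation}\label{eq:large}
\ln g\le u,\qquad \ln^2s+8\le u,\qquad\Big(1+\frac{\ln g}u\Big)\frac{\ln s}{\ln g}\le1+\frac3{\ln u},\qquad 6^{12u\ln u/\lambda}\le\exp(u^2).
\end{equation}

Masses are computed with the given $\gamma$. By Lemma~\ref{lem:ends}, we start with admissible weights of mass at most $r^{1+\gamma}$, and it suffices to bring the mass down to $1$. The play consists of \emph{phases}, each of which divides the mass by at least $g$. Let $w^0$, $\mu^0$ and $m_0$ be the weights, the masses of the coins and the total mass at the beginning of a phase.

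\smallskip
\emph{First move of a phase.} Apply Lemma~\ref{lem:hitting} to $\mu^0$ and to the sets $T(v(x),v(y))$, indexed by the pairs of coins on distinct vertices, with coefficients $q_xq_y$. Pass to the resulting subwindow, and let $E$ be the set of bad pairs. This move tosses none of our coins: those in the proof of Lemma~\ref{lem:hitting} only serve to show that the subwindow exists. By~\eqref{eq:large},
\[
\sum_{\{x,y\}\in E}q_xq_y\le\exp(\ln^2s+3-3u)\,r^2\le\exp(-5)<\frac1{100}.
\]
Suppose that $\{x,y\}\notin E$ and that $\{v(x),v(y)\}$ is an active edge at some later moment. Then $T(v(x),v(y))$ is disjoint from the current face $\sigma$, since otherwise $\sigma\cup\{v(x),v(y)\}$ would contain a missing triangle. As the pair is not bad, the coins present at that moment satisfy
\begin{equation}\label{eq:oldmass}
\mu^0\big(T(v(x),v(y))\big)<\frac{\ell m_0}s=\frac{\lambda^2m_0}{2g}.
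\end{equation}

\smallskip
\emph{Remaining moves of a phase.} We maintain admissible weights $w$ with $w\ge\frac\lambda2w^0$, so that $\mu\le\frac2\lambda\mu^0$. As long as their mass $m$ is at least $m_0/g$, inequality~\eqref{eq:oldmass} implies~\eqref{eq:light} with $R=\emptyset$. We make the move of Proposition~\ref{prop:reduction}, and give up if it does not succeed.

If it succeeds, it provides admissible weights $w'$ of mass at most $(1-\lambda\gamma)m$. We replace $w$ by $(1-\frac\lambda2)w'+\frac\lambda2w^0$. These weights are admissible, and their mass is at most
\[
\Big(1-\frac\lambda2\Big)^{-\gamma}(1-\lambda\gamma)m\le\Big(1+\frac{2\lambda\gamma}3\Big)(1-\lambda\gamma)m\le\Big(1-\frac{\lambda\gamma}3\Big)m.
\]
After at most $4\ln g/(\lambda\gamma)$ such moves the mass is below $m_0/g$, and the phase ends.

\smallskip
\emph{Total cost.} The number of phases is at most
\[
M:=\frac{(1+\gamma)u}{\ln g}+1\le\min\Big\{\frac{3u}{\ln g},\ (1+\gamma)\Big(1+\frac{\ln g}u\Big)\frac u{\ln g}\Big\}.
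\]
So Proposition~\ref{prop:reduction} is applied at most $12u/(\lambda\gamma)\le12u\ln u/\lambda$ times. By~\eqref{eq:large}, all these moves succeed with probability at least $\exp(-u^2)$. The logarithm of the cost is at most
\[
M\alpha\ln s+\frac{12u}{\lambda\gamma}\ln39\le\Big((1+\gamma)\Big(1+\frac3{\ln u}\Big)\alpha+\frac{44}{\lambda\gamma}\Big)u.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:clear}
Every $r\ge3$ is clearable with exponent $O((\log^*r)^2)$.
\end{corollary}

\begin{proof}
For large $t$ we have $\ln f(t)\le2(\ln\ln t)^2$. So we can fix a constant $r_*$ with $\ln\ln r_*\ge2$ such that, for all $t>r_*$, Proposition~\ref{prop:recursion} applies to $t$ and
\[
f(t)\ge3,\qquad\ln\ln f(t)\le\tfrac12\ln\ln t,\qquad f(f(t))\le\ln t.
\]
Let $k:=\log^*r$. Put $r_0:=r$ and $r_{i+1}:=f(r_i)$, until we reach some $r_j\le r_*$. Then $r_j\ge3$, $j\le2k$, and $\sum_{i<j}1/\ln\ln r_i\le1$. By Lemma~\ref{lem:base}, $r_j$ is clearable with exponent $8r_*$.

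Apply Proposition~\ref{prop:recursion} to $r_{j-1},\dots,r_0$ in turn, with
\[
\gamma_i:=\max\Big\{\frac1k,\ \frac1{\ln\ln r_i}\Big\}.
\]
We have $\sum_i\gamma_i\le3$, so the product of all the factors $(1+\gamma_i)(1+3/\ln\ln r_i)$ is at most $\exp(6)$. Each additive term is at most $44k/\lambda$. The final exponent is thus at most $\exp(6)\,(8r_*+88k^2/\lambda)$.
\end{proof}

\begin{theorem}\label{thm:window}
In a $3$-Helly layered complex, every window with at most $n\ge2$ active vertices has a subwindow of cost $n^{O((\log^*n)^2)}$ with no active vertex. In particular, if the complex is thin and has at most $n$ vertices, then $|I(\emptyset)|\le n^{O((\log^*n)^2)}$.
\end{theorem}

\begin{proof}
Place four coins of probability $1$ on each active vertex, and apply Corollary~\ref{cor:clear} with $r=4n$. A tossed coin puts its vertex into $\sigma$. So a vertex that is active at the end would still carry its four coins, contradicting $q(X)\le3$. For the second claim, start from the window $(\emptyset,I(\emptyset))$ and recall that the final interval has length at most $1$.
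\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:polyhedra}]
The hypothesis of Theorem~\ref{thm:polyhedra} says that the complex of Example~\ref{ex:polyhedron} is $3$-Helly. So Theorem~\ref{thm:window} bounds the distance from any fixed vertex.

For Theorem~\ref{thm:main}, we may assume $n-d\ge2$, since otherwise the diameter is at most $n-d$. Let $F$ and $F'$ be distinct facets. The link of $F\cap F'$ is $3$-Helly and normal. Say that it has $n'$ vertices and facets of size $d'$. Then $n'-d'\le n-d$, and $n'\ge2d'$ because the link has two disjoint facets. Hence $n'\le2(n-d)$. Layer the link as in Example~\ref{ex:normal}, starting from $F\ssm F'$, and apply Theorem~\ref{thm:window}.
\end{proof}

\subsection{A polynomial bound when edges lie in few missing triangles}\label{sec:codegree}

If the sets $T(a,b)$ are small, Proposition~\ref{prop:reduction} can be applied with no recursive call until few vertices are left.

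\begin{proof}[Proof of Theorem~\ref{thm:codegree}]
The condition $|T(a,b)|\le D$ passes to links. By the reduction in the previous proof, it suffices to show that a thin layered complex on $n\ge2$ vertices satisfying it has $|I(\emptyset)|\le n^{O(1)}D^{O((\log^*D)^2)}$.

Start from the window $(\emptyset,I(\emptyset))$ with one coin of probability $1$ on each vertex, and take $\gamma=1$. In every later position the coins correspond to the active vertices. The mass is $\sum_z1/w_z$, and admissibility means that every active set has weight at most $1$. Initially the mass is $n^2$.

Suppose that the mass $m$ is at least $4000D^2/\lambda^2$. Let $R$ be the set of vertices of mass more than $\lambda m/D$, so that $|R|\le D/\lambda$. Then~\eqref{eq:light} holds with $E=\emptyset$. If $\mu(R)\le m/25$, Proposition~\ref{prop:reduction} gives a subwindow of cost $39$ with admissible weights of mass at most $(1-\lambda)m$.

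If instead $\mu(R)>m/25$, keep the window. Give each vertex of $R$ the weight $1/(100|R|)$, and multiply the other weights by $99/100$. The new weights are admissible, and their mass is at most
\[
100|R|^2+\frac{100}{99}\cdot\frac{24}{25}\,m\le\Big(\frac1{40}+\frac{32}{33}\Big)m\le(1-\lambda)m.
\]

After $O(\log n)$ steps, at total cost $n^{O(1)}$, the mass is less than $4000D^2/\lambda^2$. Every active vertex has weight at most $1$, hence mass at least $1$. So only $O(D^2)$ active vertices remain, and Theorem~\ref{thm:window} finishes the proof.
\end{proof}

\subsection{Larger missing faces}

Theorem~\ref{thm:window} assumes no purity, so it can be applied to induced subcomplexes of links.

\begin{corollary}\label{cor:colors}
Let $K$ be a normal complex on $n\ge2$ vertices. Suppose that the vertices can be colored with $\chi$ colors so that no missing face has four vertices of the same color. Then $K$ has diameter at most $n^{O(\chi(\log^*n)^2)}$.
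\end{corollary}

\begin{proof}
Layer $K$ as in Example~\ref{ex:normal}, and let $(\sigma,J)$ be a window. The faces $\tau$ of $\lk(\sigma)$ that lie in a given color class, with the intervals $I(\sigma\cup\tau)$, form a layered complex. Each of its missing faces is a monochromatic subset of a missing face of $K$, so it is $3$-Helly. By Theorem~\ref{thm:window}, some subwindow of $(\sigma,J)$ of cost $n^{O((\log^*n)^2)}$ has no active vertex of that color. Treat the colors one after another.
\end{proof}

\section{Combinatorial segments can be exponentially long in this class}\label{sec:segments}

In~\cite[Section~4.2]{LMS}, Labb\'e, Manneville and Santos construct simplicial $d$-polytopes with $N+\Theta(d^2)$ vertices in which all combinatorial segments between two particular facets have length at least $2^{d-3}N$. The construction starts from a cycle with two distant vertices $x_1$ and $x_2$, and repeats the following step on the current complex $C$.
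\begin{itemize}
\item Take the one-point-suspension of $C$ at $x_1$, with suspension vertices $u$ and $v$.
\item For each neighbor $y_i$ of $x_2$ in $C$, stellarly subdivide the edges $uy_i$ and $vy_i$, with new vertices $u_i$ and $v_i$.
\item Subdivide $ux_2$ and $vx_2$, with new vertices $u'$ and $v'$. Then subdivide $uu'$ and $vv'$, with new vertices $x_1'$ and $x_2'$. These two take over the roles of $x_1$ and $x_2$.
\end{itemize}

\begin{proposition}
The boundary complexes of these polytopes are $3$-Helly.
\end{proposition}

\begin{proof}
We show by induction that $C$ is $3$-Helly and that the nonadjacent vertices $x_1$ and $x_2$ lie in no missing triangle. This holds for the cycle.

The one-point-suspension replaces $x_1$ by the pair $u,v$ in every missing face containing it, and keeps the other missing faces. So it is $3$-Helly. Subdividing an edge $ab$ with a new vertex $z$ creates the missing edge $ab$ and missing faces of the form $\{z\}\cup(N'\ssm\{a,b\})$, where $N'$ is an old missing face that meets $\{a,b\}$. So the complex stays $3$-Helly.

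The link of $x_1'$ is the join of the two points $u,u'$ with a copy of the link of $x_2$ in $C$, in which $u_i$ replaces $y_i$. A missing triangle through $x_1'$ would require two vertices that are nonadjacent in this link but adjacent in the complex. The pair $u,u'$ is not an edge. If $u_i$ and $u_j$ are nonadjacent in the link, then $y_iy_j$ is not an edge of $C$, because $x_2$ lies in no missing triangle. Hence $u_iu_j$ is not an edge either. The same argument applies to $x_2'$.
\end{proof}

\begin{remark}
\begin{itemize}
\item Taking $N$ of order $d^2$ gives $3$-Helly polytopes on $n$ vertices with combinatorial segments of length $2^{\Omega(\sqrt n)}$, far above the bound of Theorem~\ref{thm:main}.
\item The exponent in Theorem~\ref{thm:main} is unbounded because each level of the recursion adds to it. We do not know whether a constant exponent is possible. We have made no attempt to optimize the constant $c$, which is very large.
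\end{itemize}
\end{remark}

\end{document}
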